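\documentclass[12pt,fleqn,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{parskip}
\usepackage[shortlabels]{enumitem}
\usepackage{titlesec}
\titleformat{\section}{\large\normalfont}{\S\thesection.}{0.1cm}{}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}

\title{\large A short proof of modular invariance of quantum affine $W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\underline{Abstract.} We give a short proof of the Kac--Wakimoto identity for the reduced numerators of characters at negative integer level. Its two sides are components of one vector, which is reversed by an affine reflection and is therefore proportional to a root. We then write the characters of the following vertex algebras as theta series with harmonic coefficients, divided by an eta quotient:
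\begin{enumerate}[(a)]
\item the simple minimal $W$-algebras of types $D_l$ $(l\geq4)$, $E_6$, $E_7$, $E_8$ at negative integer levels $k\geq-2,-3,-4,-6$, respectively;
\item the reductions, by any non-zero nilpotent element, of simple affine vertex algebras at principal admissible levels.
\end{enumerate}
The theorem of Kac and Wakimoto that these characters are modular functions for a congruence subgroup follows by comparing weights.

\section{Introduction}

Modularity of characters of an affine Lie algebra $\hat\g$ was established in \cite{KP84} for integrable modules, and in \cite{KW88}, \cite{KW89} for admissible ones. In both cases the numerator of the character is a combination of theta functions. The quantum Hamiltonian reduction $H_f$ of \cite{KRW03}, \cite{KW04} acts on numerators by specializing the variables, so one expects $W$-algebras to inherit this property. Following \cite{KW25}, we say that a conformal vertex algebra $V$ is modular invariant when $\tr_V q^{L_0-c/24}$ converges for $\operatorname{Im}\tau>0$ to a holomorphic modular function for some congruence subgroup.

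Kawasetsu \cite{Kaw18} found rational minimal $W$-algebras at levels which are not admissible, and Arakawa and Moreau \cite{AM18} proved that all the algebras in (a) are lisse. At these levels the numerator of $\ch L(k\Lambda_0)$ is known from \cite{KW18}, \cite{BKK24}. Its coefficients grow linearly along the coroot lattice, so it involves derivatives of theta functions. The main theorem of Kac and Wakimoto in \cite{KW25}, Theorem 1 there, says that the derivatives disappear after the reduction. They deduced from it modular invariance in case (a) (Theorem 3 there), and treated case (b) by a product formula (Corollary 1(d) there). For related results on lisse and quasi-lisse vertex algebras see \cite{Zhu96}, \cite{AvE23}, \cite{AvEL26}.

In this note we reprove these three results. The proof of the main theorem, in \S2, is one paragraph long and needs fewer hypotheses. It has no coset representatives or shifted lattice sums to keep track of, and it yields the vanishing theorem of \cite{Wak24} at no extra cost. Modular invariance in both cases then comes from a single proposition, proved in \S3. As in \cite{KW25}, we take as known the characters of $L(k\Lambda_0)$, the basic properties of $H_f$, and the modularity of classical theta series. We do not need the lisse property, Zhu's theorem, the product formula, or the signed and twisted characters. In particular we neither use nor rederive the explicit transformation matrices of \cite{KW25}, Theorems 2 and 4.

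Several ingredients are borrowed. The reflection used in \S2 already underlies Lemma 1 of \cite{KW25}, where it appears as a finite reflection followed by a change of the summation index. Our contribution is to let it act on a vector-valued sum. That the linear coefficients come from the action of the affine Weyl group on $\hat\h$ is a theme of \cite{BKK24}. In \S3 we pass to $z=0$ by Weyl's differentiation argument, which is applied to affine characters in \cite{KW25}, Remark 1; the role of skew-symmetry at $z=0$ is also indicated there, before Theorem 3. Theta series weighted by the product of positive roots were used by van Asch \cite{vAs76} in connection with the Macdonald identities.

Unexplained notation is that of \cite{Kac90}.

\section{Main Theorem}

Throughout, $\g$ is a simple complex Lie algebra of rank $l$, with Cartan subalgebra $\h$, roots $\Delta\supset\Delta_+$, highest root $\theta$, Weyl group $W$ and coroot lattice $Q^\vee$. The invariant form with $(\theta|\theta)=2$ identifies $\h$ and $\hat\h$ with their duals, and $\lambda\mapsto\bar\lambda$ is the projection $\hat\h\to\h$. The triple $(\tau,z,t)$ stands for the point $2\pi i(-\tau d+z+tK)$ of $\hat\h$, where $\operatorname{Im}\tau>0$, and $q=e^{2\pi i\tau}$.

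The affine Weyl group $\hat W$ consists of the elements $wt_\gamma$, where $w\in W$, $\gamma\in Q^\vee$. Its sign character is $\epsilon(wt_\gamma)=\epsilon(w)$, and
\begin{equation}\label{action}
wt_\gamma(\alpha)=w\alpha-(\alpha|\gamma)\delta\quad\text{for }\alpha\in\h .
\end{equation}
For $\alpha\in\h$ and $\Lambda\in\hat\h^*$ of level $n>0$, the numerator studied in \cite{KW25} is
\begin{equation}\label{defA}
A^{[\alpha]}_\Lambda=\frac12\,q^{|\Lambda|^2/2n}\sum_{w\in W}\sum_{\gamma\in Q^\vee}\epsilon(w)(\alpha|\gamma)\,e^{wt_\gamma(\Lambda)} .
\end{equation}

Fix an $sl_2$-triple $\{e,x,f\}$ with $[x,e]=e$, $[x,f]=-f$, $[e,f]=x$ and $x\in\h$ dominant. The reduction evaluates numerators at the points
\[
h_z=\bigl(\tau,\,z-\tau x,\,\tfrac{\tau}{2}|x|^2\bigr),\qquad z\in\h .
\]
For $\lambda$ of level $n$ put
\begin{equation}\label{defE}
E(\lambda)=q^{|\lambda|^2/2n}e^{\lambda(h_z)}=e^{2\pi i(\bar\lambda|z)}\,q^{|\bar\lambda-nx|^2/2n}.
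\end{equation}
Since $wt_\gamma(\Lambda)$ projects to $w(\bar\Lambda+n\gamma)$, the terms $E(wt_\gamma\Lambda)$ have Gaussian decay in $\gamma$, and all the sums below converge absolutely.

\underline{Theorem 1}. Let $\Lambda\in\hat\h^*$ have level $n>0$, and let $\alpha\in\h$. If $\beta\in\Delta$ and $z\in\h$ satisfy $\beta(x)\in\Z$ and $\beta(z)=0$, then
\begin{equation}\label{main}
A^{[\alpha]}_\Lambda(h_z)=\frac{\beta(x)}4\sum_{w\in W}\epsilon(w)(w\alpha|\beta^\vee)
\sum_{\gamma\in Q^\vee}e^{2\pi i(\bar\Lambda+n\gamma|w^{-1}z)}q^{|\bar\Lambda+n(\gamma-w^{-1}x)|^2/2n}.
\end{equation}

Theorem 1 of \cite{KW25} is the case where $\Lambda$ is integral, $\alpha$ is a positive root with $(\Lambda|\alpha)=n$, the root $\beta$ vanishes on the centralizer $\h^f$ of $f$ in $\h$, and $z\in\h^f$.

\underline{Proof}. Consider the vector
\[
v=\sum_{y\in\hat W}\epsilon(y)\,E(y\Lambda)\;y(\alpha)\ \in\ \hat\h .
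\]
By \eqref{action}, $v=\bar v-2A^{[\alpha]}_\Lambda(h_z)\,\delta$, and by \eqref{defE} the right side of \eqref{main} is $\frac14\beta(x)(\bar v|\beta^\vee)$. The real root $\beta-\beta(x)\delta$ vanishes at $h_z$, so its reflection $r\in\hat W$ satisfies $E(r\lambda)=E(\lambda)$. Replacing $y$ by $ry$ in the sum, we get $rv=-v$. Hence
\begin{equation}\label{line}
v=a\,\bigl(\beta-\beta(x)\delta\bigr)\quad\text{for some }a\in\mathbb C .
\end{equation}
Thus $2A^{[\alpha]}_\Lambda(h_z)=a\beta(x)$ and $(\bar v|\beta^\vee)=2a$, which gives \eqref{main}. \hfill$\square$

\underline{Remark 1}. The vector $v$ does not depend on $\beta$. So if two non-proportional roots satisfy the hypothesis, then $v=0$ by \eqref{line}. This happens for all $z\in\h^f$ when $f$ involves two different root vectors $e_{-\beta}$, $e_{-\beta'}$, since then $\beta(x)=\beta'(x)=1$ and $\beta(z)=\beta'(z)=0$. We recover the vanishing theorem of \cite{Wak24}, Theorem 2.1.

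\section{Theta series and modular invariance of $W_k^{min}(\g)$}

Let $\Delta^j$ be the set of roots taking the value $j$ at $x$, and let $d_j$ be the dimension of the $j$-eigenspace of $\operatorname{ad}x$ in $\g$. Let $W_0$ be the Weyl group of $\Delta^0$, and put $\Delta^0_+=\Delta^0\cap\Delta_+$, $m=|\Delta^0_+|$, so that $d_0=l+2m$. Define
\[
P(\mu)=\prod_{\alpha\in\Delta^0_+}(\alpha|\mu),\qquad
D(\tau)=\eta(\tau)^{d_0-d_{1/2}}\,\eta(\tau/2)^{d_{1/2}} .
\]
Let $k$ be one of the levels in (a) or (b). Then $n=k+h^\vee$ is a positive rational number. From now on $\Lambda=k\Lambda_0+\hat\rho=n\Lambda_0+\rho$. With $\hat R$ the affine denominator, including the factor $e^{\hat\rho}$, put
\[
B(\tau,z)=q^{|\rho|^2/2n}\bigl(\hat R\,\ch L(k\Lambda_0)\bigr)(h_z),\qquad z\in\h .
\]
The formulas \eqref{neg} and \eqref{adm} below show that $B$ is a $q$-series whose coefficients are finite sums of exponentials in $z$. Limits and derivatives in $z$ are taken coefficientwise.

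We recall two known results.

(I) \emph{The character of the reduction.} By \cite{Ara15}, the reduction of $L(k\Lambda_0)$ is concentrated in degree zero, and is a quotient $\widetilde W_k(\g,f)$ of the universal $W$-algebra. Its central charge is $c=d_0-\frac12d_{1/2}-\frac{12}{n}|\rho-nx|^2$. By \cite{KRW03}, \S3.1 (cf.\ \cite{KW17}, formulas (9), (10)), its character is
\begin{equation}\label{limit}
\chi(\tau):=\tr_{\widetilde W_k(\g,f)}q^{L_0-c/24}=\lim_{z\to0}\frac{B(\tau,z)}{R_0(z)\,D(\tau,z)},
\end{equation}
where the limit is taken along regular $z\in\h$, and
\begin{align*}
R_0(z)&=\prod_{\alpha\in\Delta_+^0}\bigl(e^{\pi i\alpha(z)}-e^{-\pi i\alpha(z)}\bigr),\\
D(\tau,z)&=q^{\frac{d_0}{24}-\frac{d_{1/2}}{48}}\prod_{j\geq1}\Bigl[(1-q^j)^l\prod_{\alpha\in\Delta^0}(1-q^je^{2\pi i\alpha(z)})\prod_{\alpha\in\Delta^{1/2}}(1-q^{j-\frac12}e^{2\pi i\alpha(z)})\Bigr].
\end{align*}
Note that $D(\tau,0)=D(\tau)$.

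(II) \emph{Theta series with harmonic coefficients} (\cite{Sch39}; for any rank, \cite{Shi73}, Proposition 2.1). Let $M$ be a positive definite lattice of rank $l$ with rational scalar products, $\nu\in\Q M$, $s\in\Q_{>0}$, and let $H$ be a homogeneous harmonic polynomial of degree $m$. Then
\[
\sum_{\mu\in\nu+M}H(\mu)\,q^{s|\mu|^2}
\]
is a modular form of weight $\frac l2+m$ for some congruence subgroup. Here a form of weight $\frac j2$ is understood to have the same automorphy factor as $\bigl(\sum_{a\in\Z}q^{a^2}\bigr)^j$.

\underline{Proposition 1}. Suppose that there are $p\in\Q_{>0}$ and constants $a_w$ such that, for all $z$ in the span of $\Delta^0$,
\begin{equation}\label{hyp}
B(\tau,z)=\sum_{w\in W}a_w\sum_{\mu\in w\rho+pQ^\vee}e^{2\pi i(\mu|z)}q^{|\mu-nx|^2/2n}.
\end{equation}
Then
\begin{equation}\label{char}
\chi(\tau)=\frac1{|W_0|\,P(\rho)\,D(\tau)}\sum_{w\in W}a_w\sum_{\mu\in w\rho-nx+pQ^\vee}P(\mu)\,q^{|\mu|^2/2n},
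\end{equation}
and $\widetilde W_k(\g,f)$ is modular invariant.

\underline{Proof}. The function $\hat R\,\ch L(k\Lambda_0)$ is $W$-skew and $W_0$ fixes $x$, so $B$ is $W_0$-skew in $z$. Therefore $B=R_0G$ with $G$ regular at $z=0$, and $\chi=G(\tau,0)/D(\tau)$ by \eqref{limit}.

Let $\partial=\prod_{\alpha\in\Delta^0_+}\frac1{2\pi i}\partial_\alpha$, where $\partial_\alpha$ is the derivative in the direction $\alpha$. This operator multiplies $e^{2\pi i(\mu|z)}$ by $P(\mu)$. It has order $m$ and $R_0$ vanishes to order $m$ at $0$, so
\[
(\partial B)(\tau,0)=G(\tau,0)\,(\partial R_0)(0).
\]
Weyl's denominator formula reads $R_0=\sum_{w\in W_0}\epsilon(w)e^{2\pi i(w\rho_0|z)}$, where $\rho_0$ is the half-sum of $\Delta_+^0$. Hence $(\partial R_0)(0)=|W_0|P(\rho_0)=|W_0|P(\rho)$, the last equality because $\Delta^0$ is spanned by simple roots. Since $\partial$ differentiates only along the span of $\Delta^0$, we may compute $(\partial B)(\tau,0)$ from \eqref{hyp}. As $P(\mu)=P(\mu-nx)$, this gives \eqref{char}.

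The Laplacian of $P$ is $W_0$-skew, hence divisible by $P$, and it has smaller degree; so $P$ is harmonic. By (II) the double sum in \eqref{char} is a modular form of weight $\frac l2+m=\frac{d_0}2$. By Euler's identity
\[
\eta(\tau)=\sum_{a\in1+12\Z}q^{a^2/24}-\sum_{a\in7+12\Z}q^{a^2/24}
\]
and (II) again, $\eta(\tau)$ and $\eta(\tau/2)$ have weight $\frac12$. Thus $D(\tau)$ also has weight $\frac{d_0}2$, and it has no zeros or poles for $\operatorname{Im}\tau>0$. So \eqref{char} converges there to a holomorphic function, which is invariant under the intersection of finitely many congruence subgroups and is meromorphic at the cusps. \hfill$\square$

Now let $\g$ and $k$ be as in (a), and take $f=e_{-\theta}$, $x=\theta/2$. By \cite{Ara05}, $\widetilde W_k(\g,f)$ is the simple $W$-algebra $W_k^{min}(\g)$. Let $\alpha$ be the unique root of height $n=k+h^\vee$. By \cite{KW18}, Theorem 4.1, whose extra hypothesis was verified in \cite{BKK24},
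\begin{equation}\label{neg}
\hat R\,\ch L(k\Lambda_0)=\frac12\sum_{w\in W}\sum_{\gamma\in Q^\vee}\epsilon(w)(\alpha|\gamma)\,e^{wt_\gamma(\Lambda)} .
\end{equation}
(Those papers write $(\alpha|\gamma)+1$ for $(\alpha|\gamma)$. The sum is the same, because the reflection in $\delta-\alpha$ fixes $\Lambda$.)

\underline{Theorem 2}. For $\g$ and $k$ as in (a), the vertex algebra $W_k^{min}(\g)$ is modular invariant, and its character is
\[
\chi(\tau)=\frac1{4|W_0|\,P(\rho)\,D(\tau)}\sum_{w\in W}\epsilon(w)(w\alpha|\theta)\sum_{\mu\in w\rho-\frac n2\theta+nQ^\vee}P(\mu)\,q^{|\mu|^2/2n}.
\]

\underline{Proof}. By \eqref{neg}, $B(\tau,z)=A_\Lambda^{[\alpha]}(h_z)$. We have $\theta(x)=1$, and $\theta$ is orthogonal to $\Delta^0$. So Theorem 1 with $\beta=\theta$ gives \eqref{hyp} with $p=n$ and $a_w=\frac14\epsilon(w)(w\alpha|\theta)$, and Proposition 1 applies. \hfill$\square$

\underline{Remark 2}. Since $B/R_0$ is regular at $z=0$, the limit \eqref{limit} may be taken inside $\h^f=\theta^\perp$, where $B$ is the right side of \eqref{main}. This is the limit formula of \cite{KW25}, Theorem 3, and Theorem 2 evaluates it.

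\section{The case of principal admissible levels}

Let $\g$ and $f\neq0$ be arbitrary. A level $k$ is principal admissible if $n=k+h^\vee=p/u$, where $p\geq h^\vee$ and $u\geq1$ are coprime integers and $u$ is coprime to the lacing number of $\g$. In this case, by \cite{KW88}, \cite{KW89},
\begin{equation}\label{adm}
\hat R\,\ch L(k\Lambda_0)=\sum_{w\in W}\sum_{\gamma\in uQ^\vee}\epsilon(w)\,e^{wt_\gamma(\Lambda)} .
\end{equation}

\underline{Theorem 3}. If $k$ is principal admissible and $u>\theta(x)$, then $\widetilde W_k(\g,f)$ is non-zero and modular invariant, and its character is
\begin{equation}\label{admchar}
\chi(\tau)=\frac1{|W_0|\,P(\rho)\,D(\tau)}\sum_{w\in W}\epsilon(w)\sum_{\mu\in w\rho-nx+pQ^\vee}P(\mu)\,q^{|\mu|^2/2n}.
\end{equation}

\underline{Proof}. By \eqref{adm} and \eqref{defE}, condition \eqref{hyp} holds with $a_w=\epsilon(w)$. Proposition 1 gives \eqref{admchar} and modular invariance.

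It remains to see that $\chi\neq0$. The double sum equals $\sum_y\epsilon(y)P(y\rho)q^{|y\rho-nx|^2/2n}$, where $y$ runs over the affine reflection group $W\ltimes pQ^\vee$. Its closed fundamental alcove $C$ consists of the dominant $\mu$ with $(\theta|\mu)\leq p$. The point $\rho$ is interior to $C$, as $(\theta|\rho)=h^\vee-1<p$. The point $nx$ lies in $C$ and has stabilizer $W_0$, as $(\theta|nx)<p$. If $y\rho$ is a point of the orbit nearest to $nx$, then no mirror strictly separates these two points, since reflecting in it would bring $y\rho$ nearer. Hence $nx\in yC$, which forces $y\in W_0$. Every $y\in W_0$ contributes $P(\rho)q^{|\rho-nx|^2/2n}$, so the leading term of $\chi$ is $q^{-c/24}$. \hfill$\square$

\underline{Example 1}. For $\g=sl_2$ and $u\geq2$ we have $P=1$ and $D=\eta$, and \eqref{admchar} becomes the familiar vacuum character of the Virasoro minimal model:
\[
\chi(\tau)=\frac1{\eta(\tau)}\sum_{j\in\Z}\Bigl(q^{(2puj+u-p)^2/4pu}-q^{(2puj+u+p)^2/4pu}\Bigr).
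\]

\end{document}
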